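# A short proof that the reduced cofinality of the nonstationary ideal can be smaller than its cofinality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matet, Rosłanowski and Shelah showed that the reduced cofinality of $\mathrm{NS}_\kappa$ can be smaller than its cofinality. We give a short proof of both of their main theorems. We force clubs directly, and one restriction lemma for the whole iteration replaces the two games and the two preservation theorems of the original proof.

## 1. Introduction

Let $\kappa$ be a regular uncountable cardinal. A *club* is a closed unbounded subset of $\kappa$. We consider three cardinals.

- The *cofinality* $\operatorname{cof}(\mathrm{NS}_\kappa)$ is the least size of a family $\mathcal F$ of clubs such that every club contains a member of $\mathcal F$.
- The *reduced cofinality* $\overline{\operatorname{cof}}(\mathrm{NS}_\kappa)$ is the least size of a family $\mathcal F$ of clubs such that every club contains the intersection of fewer than $\kappa$ members of $\mathcal F$.
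- $\operatorname{cov}(\mathbf M_\kappa)$ is the least number of $\kappa$-meagre sets covering ${}^\kappa2$. The basic open sets are $[\sigma]=\{x:\sigma\subseteq x\}$ for $\sigma\in{}^{<\kappa}2$, and a $\kappa$-meagre set is a union of $\kappa$ nowhere dense sets.

Clearly $\overline{\operatorname{cof}}(\mathrm{NS}_\kappa)\le\operatorname{cof}(\mathrm{NS}_\kappa)\le\overline{\operatorname{cof}}(\mathrm{NS}_\kappa)^{<\kappa}$.

In forcing, $q\le p$ means that $q$ is stronger. A forcing is *$\kappa$-closed* ("$\kappa$-complete" in [4]) if every decreasing sequence of length less than $\kappa$ has a lower bound.

### Known results

The following are Theorems 0.1 and 0.2 of Matet, Rosłanowski and Shelah [4].

**Theorem A.** *Assume GCH. There is a $\kappa$-closed, $\kappa^+$-cc forcing which forces $\overline{\operatorname{cof}}(\mathrm{NS}_\kappa)=\kappa^{+\omega}$ and $\operatorname{cof}(\mathrm{NS}_\kappa)=\kappa^{+(\omega+1)}$.*

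**Theorem B.** *It is consistent, relative to a cardinal $\vartheta$ with $o(\vartheta)=\vartheta^{++}$, that $\overline{\operatorname{cof}}(\mathrm{NS}_{\omega_1})=\aleph_{\omega+1}$ and $\operatorname{cov}(\mathbf M_{\omega_1})=\aleph_{\omega+2}$.*

The only earlier proof I know is the one in [4]. It translates the problem into one about dominating families in ${}^\kappa\kappa$, adds Cohen functions, and then iterates a forcing that adds a tree-indexed family of functions. The chain condition comes from a game-theoretic strengthening of the $\kappa^+$-cc and an iteration theorem of Shelah. To keep $\operatorname{cof}(\mathrm{NS}_\kappa)$ large, the authors introduce a second game-theoretic property, *manageability*. They prove an iteration theorem for it and show that it preserves non-meagre sets.

### What is new

The contribution of this paper is the proof. It uses no games, no iteration theorem beyond preservation of $\kappa$-closure, no dominating numbers and no preliminary forcing. The proof of Theorem A does not mention category.

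We keep the basic plan of [4]: add $\mu$ objects whose $\mu^\tau$ small subfamilies take care of all old objects, and iterate. The simplification comes from a one-step forcing with two features.

- Its conditions, their limits and their restrictions do not depend on the clubs being handled. Only the order does. So a dense set of conditions of the iteration contains no nontrivial names, and these conditions can be restricted to an elementary submodel coordinate by coordinate.
- A condition makes promises of the form "$\bigcap_{\alpha\in a}C_\alpha\subseteq D_a$ from now on". A promise lost in the restriction involves some $\alpha$ outside the submodel, and it can be kept by leaving a gap in $C_\alpha$.

The resulting Lemma 5 gives the chain condition and the lower bounds for both $\operatorname{cof}(\mathrm{NS}_\kappa)$ and $\operatorname{cov}(\mathbf M_\kappa)$. It is an instance of strong genericity in the sense of Mitchell [5]. A one-step analogue for the original forcing appears in [4, §6].

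We prove the following statement.

**Main Theorem.** *Suppose $\kappa^{<\kappa}=\kappa$. Let $\omega\le\tau<\kappa<\nu\le\mu$ be cardinals with $\nu$ regular and $\mu^\tau=\mu^\kappa$, and put $\lambda=\mu^\kappa$. There is a $\kappa$-closed, $\kappa^+$-cc forcing, with a dense subset of size $\lambda$, which forces:*

1. *there is a family of at most $\mu$ clubs such that every club contains the intersection of at most $\tau$ of them;*
2. $\operatorname{cof}(\mathrm{NS}_\kappa)=2^\kappa=\lambda$;
3. $\overline{\operatorname{cof}}(\mathrm{NS}_\kappa)\ge\nu$;
4. $\operatorname{cov}(\mathbf M_\kappa)=\lambda$.

Such a forcing preserves cardinals, cofinalities and the equation $\kappa^{<\kappa}=\kappa$.

*Proof of Theorem A.* Take $\tau=\omega$, $\nu=\kappa^+$ and $\mu=\kappa^{+\omega}$. By GCH, $\mu^\omega=\mu^\kappa=\mu^+$. By (1) and (2), the extension satisfies $\overline{\operatorname{cof}}(\mathrm{NS}_\kappa)\le\mu$ and $\operatorname{cof}(\mathrm{NS}_\kappa)=\mu^+$. Since $(\kappa^{+n})^{<\kappa}=\kappa^{+n}$ for all $n<\omega$, the reduced cofinality cannot be less than $\mu$. ∎

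*Proof of Theorem B.* We use the same ground model as [4]. Gitik [2] proved that, relative to $o(\vartheta)=\vartheta^{++}$, it is consistent that CH holds, $\aleph_\omega$ is a strong limit and $2^{\aleph_\omega}=\aleph_{\omega+2}$. In such a model
$$\aleph_{\omega+2}=\aleph_\omega^{\aleph_0}\le\aleph_{\omega+1}^{\aleph_0}\le\aleph_{\omega+1}^{\aleph_1}\le(2^{\aleph_\omega})^{\aleph_1}=\aleph_{\omega+2}.$$
Apply (1), (3) and (4) with $\kappa=\aleph_1$, $\tau=\omega$ and $\nu=\mu=\aleph_{\omega+1}$. ∎

The proof of the Main Theorem uses only textbook forcing [1, 3]. In Sections 2 and 3 we assume only that $\omega<\kappa=\kappa^{<\kappa}<\lambda=\lambda^\kappa$.

## 2. One step

Let $\mathcal A$ be the set of nonempty subsets of $\lambda$ of size less than $\kappa$. Let $Q$ be the set of triples
$$s=\big(\delta^s,\ \langle c^s_\alpha:\alpha\in d^s\rangle,\ u^s\big)$$
such that:

- $\delta^s<\kappa$ (the *height* of $s$) and $d^s\in[\lambda]^{<\kappa}$;
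- each $c^s_\alpha$ is a closed subset of $\kappa$ with maximum $\delta^s$;
- $u^s$ is a set of fewer than $\kappa$ nonempty subsets of $d^s$ (the *promises* of $s$).

Thus $|Q|=\lambda$. Say that $t$ *end-extends* $s$ if $\delta^t\ge\delta^s$, $d^t\supseteq d^s$, $u^t\supseteq u^s$, and $c^t_\alpha\cap(\delta^s+1)=c^s_\alpha$ for all $\alpha\in d^s$.

Let $D=\langle D_a:a\in\mathcal A\rangle$ be any sequence of clubs. Put $t\le_D s$ if $t$ end-extends $s$ and
$$\Big(\bigcap_{\alpha\in a}c^t_\alpha\Big)\setminus(\delta^s+1)\subseteq D_a\qquad\text{for all }a\in u^s.\tag{$*$}$$
Then $Q_D=(Q,\le_D)$ is a partial order with largest element $\mathbf 1=(0,\emptyset,\emptyset)$.

Suppose $\langle s_i:i<\ell\rangle$ is a sequence in $Q$, with $0<\ell<\kappa$, in which later terms end-extend earlier ones. Define its *limit* $\lim_i s_i\in Q$ by
$$\delta=\sup_i\delta^{s_i},\qquad d=\bigcup_i d^{s_i},\qquad u=\bigcup_i u^{s_i},\qquad c_\alpha=\{\delta\}\cup\bigcup\{c^{s_i}_\alpha:\alpha\in d^{s_i}\}.$$
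The limit end-extends every $s_i$, and its definition does not involve $D$.

**Lemma 1.** *The limit of a $\le_D$-decreasing sequence of length less than $\kappa$ is a lower bound for it. So $Q_D$ is $\kappa$-closed.*

*Proof.* We check $(*)$. Let $a\in u^{s_i}$, and let $\gamma>\delta^{s_i}$ belong to $\bigcap_{\alpha\in a}c_\alpha$. If $\gamma\le\delta^{s_j}$ for some $j$, then $\gamma\in D_a$ because $s_j\le_D s_i$. Otherwise $\gamma=\delta$ is the supremum of the heights $\delta^{s_j}>\delta^{s_i}$. Each such height lies in $\bigcap_{\alpha\in a}c^{s_j}_\alpha$, and hence in $D_a$. Since $D_a$ is closed, $\gamma\in D_a$. ∎

**Lemma 2.** *Let $H$ be $Q_D$-generic, and let $C_\alpha=\bigcup\{c^s_\alpha:s\in H,\ \alpha\in d^s\}$ for $\alpha<\lambda$. Then each $C_\alpha$ is a club that contains no club of the ground model. For each $a\in\mathcal A$, the set $\big(\bigcap_{\alpha\in a}C_\alpha\big)\setminus D_a$ is bounded in $\kappa$.*

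*Proof.* A condition $s$ can be extended in each of the following ways.

- Add fewer than $\kappa$ new indices $\alpha$, with $c_\alpha=\{\delta^s\}$.
- Add a nonempty subset of $d^s$ as a promise.
- Choose an arbitrarily large $\varepsilon>\delta^s$ lying in $D_a$ for all $a\in u^s$, make it the new height, and add it to every $c^s_\alpha$.

If $s\in H$ and $\alpha\in d^s$, then $C_\alpha\cap(\delta^s+1)=c^s_\alpha$. So by density $C_\alpha$ is a club. The third kind of extension can jump over a point of any given ground model club, so $C_\alpha$ contains no such club. Finally, each $a\in\mathcal A$ is a promise of some $s\in H$, and then $(*)$ gives $\bigcap_{\alpha\in a}C_\alpha\subseteq D_a\cup(\delta^s+1)$. ∎

For $B\subseteq\lambda$ define the *restriction*
$$s|B=\big(\delta^s,\ \langle c^s_\alpha:\alpha\in d^s\cap B\rangle,\ \{a\in u^s:a\subseteq B\}\big)\in Q.$$

**Lemma 3.** *Suppose $t\le_D s|B$ and $d^t\subseteq B$. Then there is $w\le_D s,t$ such that $\delta^w>\delta^t$ and $c^w_\alpha=c^s_\alpha\cup\{\delta^w\}$ for all $\alpha\in d^s\setminus B$.*

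*Proof.* Let $d^w=d^s\cup d^t$, which is the disjoint union of $d^t$ and $d^s\setminus B$. Let $u^w=u^s\cup u^t$. Choose $\delta^w>\delta^t$ lying in $D_a$ for all $a\in u^w$, and put
$$c^w_\alpha=\begin{cases}c^t_\alpha\cup\{\delta^w\}&\text{if }\alpha\in d^t,\\ c^s_\alpha\cup\{\delta^w\}&\text{if }\alpha\in d^s\setminus B.\end{cases}$$
Then $w\le_D t$, and $w$ end-extends $s$.

It remains to check $(*)$ for $a\in u^s$. If $a\subseteq B$, it follows from $w\le_D t\le_D s|B$. Otherwise pick $\alpha\in a\setminus B$. The only point of $c^w_\alpha$ above $\delta^s$ is $\delta^w$, and this point is in $D_a$. ∎

## 3. The iteration

Let $P=P_\eta$, with $0<\eta\le\lambda$, be any iteration with supports of size less than $\kappa$ whose iterand at stage $\xi$ is $Q_{\dot D^\xi}$. Here $\dot D^\xi$ is an arbitrary $P_\xi$-name for an $\mathcal A$-indexed sequence of clubs.

By Lemma 1 and induction, each $P_\xi$ is $\kappa$-closed, so it adds no sequences of length less than $\kappa$ of elements of $V$. Hence $\mathcal A$ and $Q$ are the same sets in every intermediate model, and Lemmas 1–3 hold there.

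Call $p\in P$ *flat* if every $p(\xi)$ is the canonical name of an element of $Q$. We identify flat conditions with functions $p:\eta\to Q$ such that $p(\xi)\ne\mathbf 1$ for fewer than $\kappa$ many $\xi$. Every such function is a condition, and there are $\lambda$ of them.

**Lemma 4.** *The flat conditions are dense.*

*Proof.* Given $p_0$, use $\kappa$-closure to choose $p_0\ge p_1\ge\cdots$ so that $p_{n+1}$ decides $p_n(\xi)$ for all $\xi$ in the support of $p_n$. Since $p_n(\xi)$ is a $P_\xi$-name, there is $s_{n,\xi}\in Q$ with
$$p_{n+1}{\restriction}\xi\Vdash p_n(\xi)=s_{n,\xi}.$$
Off the support of $p_n$, put $s_{n,\xi}=\mathbf 1$. As $p_{n+2}{\restriction}\xi$ forces $s_{n+1,\xi}\le s_{n,\xi}$, the former end-extends the latter. So we can define, in $V$, a flat condition $q$ by $q(\xi)=\lim_n s_{n,\xi}$.

We show by induction on $\xi\le\eta$ that $q{\restriction}\xi\le p_n{\restriction}\xi$ for all $n$. Limit steps are immediate. If the claim holds at $\xi<\eta$, then $q{\restriction}\xi$ forces that $\langle s_{n,\xi}:n<\omega\rangle$ is the decreasing sequence $\langle p_n(\xi):n<\omega\rangle$. By Lemma 1 it forces that $q(\xi)$ is a lower bound for this sequence. ∎

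Call $M$ *suitable* if $M\prec H(\chi)$ for a sufficiently large regular $\chi$, $|M|=\kappa$, ${}^{<\kappa}M\subseteq M$, and $\kappa$, $\lambda$ and the iteration belong to $M$. Since $\kappa^{<\kappa}=\kappa$, every set belongs to a suitable model. If $M$ is suitable, then $\kappa\subseteq M$, and every element of $M$ of size at most $\kappa$ is a subset of $M$.

For $p$ flat and $M$ suitable, define a flat condition $p_M$ by
$$p_M(\xi)=\begin{cases}p(\xi)|(M\cap\lambda)&\text{if }\xi\in M,\\ \mathbf 1&\text{otherwise.}\end{cases}$$
The closed sets and promises occurring in $p_M$ are subsets of $M$ of size less than $\kappa$, and so is its support. Since ${}^{<\kappa}M\subseteq M$, it follows that $p_M\in M$.

**Lemma 5 (restriction).** *Let $M$ be suitable, and let $p,q$ be flat with $q\in M$ and $q\le p_M$. Then $p$ and $q$ have a common extension $r$. Moreover, $r(0)$ can be any prescribed common extension of $p(0)$ and $q(0)$.*

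*Proof.* Let $B=M\cap\lambda$. We define $r(\xi)$ by recursion, keeping $r{\restriction}\xi$ below both $p{\restriction}\xi$ and $q{\restriction}\xi$.

If $q(\xi)=\mathbf 1$, put $r(\xi)=p(\xi)$. Otherwise $\xi\in M$ and $d^{q(\xi)}\subseteq B$, because $q\in M$. Since $q\le p_M$, the condition $r{\restriction}\xi$ forces $q(\xi)\le p(\xi)|B$. By Lemma 3, applied in the extension by $P_\xi$, it forces that $p(\xi)$ and $q(\xi)$ have a common extension. Let $r(\xi)$ be a name for one.

The support of $r$ is contained in the union of the supports of $p$ and $q$, so $r$ is a condition. The recursion works equally well if we start it with a prescribed common extension $r(0)$. ∎

**Corollary 6.** *$P$ is $\kappa^+$-cc and forces $2^\kappa\le\lambda$.*

*Proof.* By Lemma 4 it suffices to consider a maximal antichain $A$ consisting of flat conditions. Take a suitable $M$ with $A\in M$, and let $p\in A$. By elementarity there are $p'\in A\cap M$ and a flat $q\in M$ with $q\le p_M,p'$. By Lemma 5, $p$ is compatible with $q$, hence with $p'$. So $p=p'\in M$. Thus $A\subseteq M$ and $|A|\le\kappa$.

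It follows that there are at most $\lambda^\kappa=\lambda$ nice names for subsets of $\kappa$ built from flat conditions. ∎

## 4. Proof of the Main Theorem

Define an iteration $P=P_\nu$ as in Section 3, with the following choices.

- At stage $0$, let $D^0_a=\kappa$ for all $a$. So the order at stage $0$ is just end-extension.
- For $0<\xi<\nu$, let $\dot D^\xi$ name a sequence of clubs such that $\{D^\xi_a:a\in[\mu]^\tau\}$ is the set of all clubs of the extension by $P_\xi$.

The second choice is possible because $|[\mu]^\tau|=\lambda$ and, by Corollary 6, $P_\xi$ forces $2^\kappa\le\lambda$.

By Section 3, $P$ is $\kappa$-closed and $\kappa^+$-cc, has a dense subset of size $\lambda$, and forces $2^\kappa\le\lambda$. Let $G$ be $P$-generic, let $V_\xi=V[G{\restriction}\xi]$, and let $\langle C^\xi_\alpha:\alpha<\lambda\rangle$ be the clubs added at stage $\xi$. A nice name for a subset of $\kappa$ involves at most $\kappa$ conditions, and $\nu>\kappa$ is regular. So every club of $V[G]$ lies in $V_\xi$ for some $0<\xi<\nu$.

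**Proof of (1).** Consider the family
$$\{C^\xi_\alpha\setminus\beta:\xi<\nu,\ \alpha<\mu,\ \beta<\kappa\},$$
which has size at most $\mu$. Every club $E$ equals $D^\xi_a$ for some $\xi<\nu$ and $a\in[\mu]^\tau$. By Lemma 2 there is $\beta<\kappa$ with $\bigcap_{\alpha\in a}(C^\xi_\alpha\setminus\beta)\subseteq E$.

**Proof of (2).** We show that each club is contained in $C^0_\alpha$ for at most $\kappa$ many $\alpha<\lambda$. This gives $\lambda\le\operatorname{cof}(\mathrm{NS}_\kappa)\le2^\kappa\le\lambda$.

Work in $V$. Let $\dot E$ be a name for a club, let $M$ be suitable with $\dot E\in M$, and let $\alpha\in\lambda\setminus M$. It suffices to show that $\Vdash\dot E\not\subseteq\dot C^0_\alpha$. The flat conditions $p$ with $\alpha\in d^{p(0)}$ are dense. Fix one, and put $\delta=\delta^{p(0)}$.

Extend $p_M$ to force some ordinal $\gamma>\delta$ into $\dot E$, raise the height at coordinate $0$, and apply Lemma 4. This gives a flat $q\le p_M$ and an ordinal $\gamma$ with
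$$\delta<\gamma\le\delta^{q(0)}\qquad\text{and}\qquad q\Vdash\gamma\in\dot E.$$
By elementarity we may take $q\in M$. Lemma 3, with $B=M\cap\lambda$, gives $w\le p(0),q(0)$ with $\gamma<\delta^w$ and $\gamma\notin c^w_\alpha$. By Lemma 5 there is $r\le p,q$ with $r(0)=w$. Then $r\Vdash\gamma\in\dot E\setminus\dot C^0_\alpha$, as required.

This completes the proof of Theorem A. The remaining two clauses are used for Theorem B.

**Proof of (3).** Let $\mathcal F\in V[G]$ be a family of fewer than $\nu$ clubs. Since $\nu$ remains regular, $\mathcal F\subseteq V_\xi$ for some $\xi<\nu$. Any sequence of fewer than $\kappa$ members of $\mathcal F$ belongs to $V_\xi$, because a corresponding sequence of $P_\xi$-names belongs to $V$ by $\kappa$-closure. Its intersection is therefore a club of $V_\xi$, and by Lemma 2 it is not contained in $C^\xi_0$.

**Proof of (4).** For $\alpha<\lambda$ define $x_\alpha\in{}^\kappa2$ by
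$$x_\alpha(i)=1\iff i+1\in C^0_\alpha.$$
We show that each dense open set contains $x_\alpha$ for all but at most $\kappa$ many $\alpha$. Then each $\kappa$-meagre set contains $x_\alpha$ for at most $\kappa$ many $\alpha$, so $\lambda\le\operatorname{cov}(\mathbf M_\kappa)\le2^\kappa=\lambda$.

Work in $V$. Let $\dot U$ be a name for a dense open set, let $M$ be suitable with $\dot U\in M$, and let $\alpha\in\lambda\setminus M$. It suffices to show that $\Vdash\dot x_\alpha\in\dot U$. Fix $p$ and $\delta$ as in the proof of (2). Then $p$ decides $\dot x_\alpha{\restriction}\delta$, say as $\sigma$, and $\sigma\in M$.

Since $\dot U$ is forced to be dense open, there are a flat $q\le p_M$ and $\rho\in{}^{<\kappa}2$ with
$$\sigma\subseteq\rho,\qquad\operatorname{dom}\rho\le\delta^{q(0)},\qquad q\Vdash[\rho]\subseteq\dot U.$$
By elementarity we may take $q\in M$. Take $w\le p(0),q(0)$ from Lemma 3, so that $c^w_\alpha$ has no points in the interval $(\delta,\delta^{q(0)}]$. Form $w'$ from $w$ by adding to $c^w_\alpha$ the closure of
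$$\{i+1:\delta\le i<\operatorname{dom}\rho,\ \rho(i)=1\}.$$
All added points lie in that interval, and $\alpha\notin d^{q(0)}$. So $w'$ still end-extends $p(0)$ and $q(0)$, which at stage $0$ means that it is a common extension.

By Lemma 5 there is $r\le p,q$ with $r(0)=w'$. Taking the closure added only limit ordinals, so $r\Vdash\dot x_\alpha\in[\rho]\subseteq\dot U$. ∎

**Remark (all $\tau$ at once).** Let $\kappa,\lambda$ be as in Sections 2 and 3, and let $\nu$ be regular with $\kappa<\nu\le\lambda$. For each infinite cardinal $\tau<\kappa$, let $\mu_\tau$ be the least $\mu\ge\nu$ with $\mu^\tau=\lambda$. The sets $[\mu_\tau]^\tau\subseteq\mathcal A$ are pairwise disjoint, so for $\xi>0$ we may let $D^\xi$ list all clubs on each of them. The proofs of (2)–(4) are unchanged, and (1) now holds for all the pairs $(\mu_\tau,\tau)$ simultaneously.

Each bound $\mu_\tau$ is exact, since a family $\mathcal F$ as in (1) satisfies $|\mathcal F|\ge\nu$ by (3) and $|\mathcal F|^\tau\ge\lambda$ by (2). Taking $\lambda=2^\kappa$ also recovers the cardinal values in [4, Theorems 7.1, 7.3 and 7.5], which are stated there in terms of the equivalent dominating numbers.
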